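\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title[The fourth canonical map of 3-folds with $p_g=4$]
{The fourth canonical map of 3-folds with $p_g=4$:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\up}[1]{\lceil{#1}\rceil}
\newcommand{\down}[1]{\lfloor{#1}\rfloor}
\newcommand{\lsgeq}{\succcurlyeq}
\newcommand{\leqQ}{\leq_{\bQ}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
M.~Chen and Q.~Zhang listed four types of minimal 3-folds of general type with
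$p_g=4$ whose fourth canonical map is not birational. We give a short proof of a
corrected form of their theorem, using a tangent plane section of the canonical
image and the hyperelliptic involution. The third type does not occur. One
condition in the fourth type is not necessary, as
$X_{18}\subset\bP(1,1,2,3,9)$ shows, and we replace it by $K_X^3=8/3$.
All the other assertions of their theorem are recovered.
\end{abstract}
\maketitle

\section{\bf Introduction}

The ground field is algebraically closed of characteristic zero. The
$m$-canonical map $\varphi_m$ of a variety of general type is birational for
large $m$, and for small $m$ one hopes to list the exceptions. The model is
Bombieri's theorem \cite{Bom}: on a minimal surface of general type $\varphi_5$
is birational, and so is $\varphi_4$ unless $(K^2,p_g)=(1,2)$. On a minimal
3-fold $X$ of general type with $p_g\geq4$, the map $\varphi_5$ is again
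birational \cite{Ch03}. Table 1 records what is known about $\varphi_4$ when the
invariants are large.
\medskip

\centerline{\underline{Table 1}}
\begin{center}
\begin{tabular}{l|l}
\hline\hline
 & $\varphi_4$ is non-birational exactly when $X$ has\\
\hline
$p_g\geq5$ & a genus-2 curve family of canonical degree 1 (\cite{CZ08}),\\
 & or equivalently a pencil of $(1,2)$ surfaces (\cite{CH});\\
\hline
$p_g=4$, $K_X^3>28$ & a genus-2 curve family of canonical degree 1 (\cite{Ch14}).\\
\hline\hline
\end{tabular}
\end{center}
\medskip

For $p_g=4$ and arbitrary volume, the only treatment we know is that of M.~Chen
and Q.~Zhang. We quote it from the arXiv version.
\medskip

\noindent{\bf Statement 0} (\cite[Theorem 1.1]{CZ16}). {\em For a minimal
projective 3-fold $X$ of general type with $p_g=4$, non-birationality of
$\varphi_4$ is equivalent to the validity of one of the following.
\begin{itemize}
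\item[(1)] $\varphi_1$ has degree $2$ onto $\bP^3$, and $K_X^3=2$.
\item[(2)] $X$ carries a genus-$2$ curve family of canonical degree $1$.
\item[(3)] $\varphi_1$ fibers $X$ over a cubic surface in genus-$2$ curves of
canonical degree $6/5$.
\item[(4)] $\varphi_1$ fibers $X$ over a quadric cone in genus-$2$ curves $C$ of
canonical degree $4/3$. Moreover, if $F\to\bP^1$ is a smooth model of the fibered
surface lying over a general ruling, then
\begin{itemize}
\item[(4a)] $h^0(F,K_F-C)=1$, and
\item[(4b)] $|K_F-C|$ has irreducible and reduced horizontal part.
\end{itemize}
\end{itemize}
In {\rm(2)--(4)} the curve family is birationally unique.}
\medskip

This statement is false as it stands: by Example \ref{ex}, condition (4b) is not
necessary. We prove the following corrected form.

\begin{thm}\label{main}
For a minimal projective 3-fold $X$ of general type with $p_g=4$, the map
$\varphi_4$ fails to be birational exactly in the following cases.
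\begin{itemize}
\item[(I)] $\varphi_1$ has degree $2$ onto $\bP^3$, and $K_X^3=2$.
\item[(II)] $X$ carries a genus-$2$ curve family of canonical degree $1$.
\item[(III)] The image of $\varphi_1$ is a quadric cone, its general fiber is an
irreducible genus-$2$ curve of canonical degree $4/3$, and $K_X^3=8/3$.
\end{itemize}
In {\rm(II)} and {\rm(III)}, $X$ has only one genus-$2$ curve family of the
stated degree.
\end{thm}

\noindent{\bf Convention.} Minimal 3-folds are $\bQ$-factorial and terminal. A
{\it curve family} is an irreducible algebraic family of curves covering $X$
whose general member $C$ is irreducible. Its {\it genus} is the geometric genus
of $C$, and its {\it canonical degree} is $K_X\cdot C$. Families with the same
general members are identified. An {\it $(i,j)$ surface} is a surface of general
type whose minimal model has $K^2=i$ and $p_g=j$.

\begin{cor}\label{cor}
Every assertion of Statement 0 holds, except the necessity of {\rm(4b)}.
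Furthermore, case {\rm(3)} never occurs.
\end{cor}

\begin{exmp}\label{ex}
In $\bP(1,1,2,3,9)$, with coordinates $x,y,z,t,w$, consider
$$X=\{w^2=x^{18}+y^{18}+z^9+t^6\}.$$
This hypersurface is well formed and quasi-smooth (see \cite{IF} for the standard
formulas). Its singularities are two terminal points of type $\frac13(1,1,2)$, at
$x=y=z=0$, and $\omega_X=\OO_X(2)$. So $X$ is minimal of general type,
$K_X^3=8/3$, and $H^0(K_X)=\langle x^2,xy,y^2,z\rangle$. No form of degree $8$
involves $w$, so $\varphi_4$ is not birational.

The canonical image is the quadric cone $\bP(1,1,2)$. The general fiber
$C=\{y=bx,\ z=cx^2\}$ has genus $2$ and canonical degree $4/3$. Thus (1) and (3)
fail. So does (2), because a moving irrational curve of canonical degree $1$ is
contracted by $\varphi_1$.

The surface $F$ is birational to $w^2=t^6+z^9+1+b^{18}$, fibered by $z$. The
canonical forms of $X$ induce the forms $(z-c)\,dz\wedge dt/w$ on $F$. Hence
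$|K_F-C|$ has a member which cuts out the zeros of $dt/w$ on the general fiber.
These are the two points at infinity, where $w/t^3=1$ and $w/t^3=-1$. They sweep
out two distinct sections of $F\to\bP^1$. Therefore (4b) fails, and $X$ is a
counterexample to Statement 0.
\end{exmp}

\begin{rem}
(1) The error lies in \cite[Lemma 3.10]{CZ16}. The lower bound used there for the
degree of a round-up overlooks that fractional parts of different vertical
summands may add up to integers. In the example, the divisor being rounded is the
pull-back of the Cartier divisor $\{x^3=0\}$, and it has degree $0$ on both
sections.

(2) Three observations shorten the proof. First, a nodal tangent plane section
(Lemma \ref{node}) handles all non-developable canonical images at once. This
removes the recursion leading to $6/5$ and the separate study of the smooth
quadric. Second, invariance under the hyperelliptic involution (Lemma \ref{inv})
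gives the sufficiency of (2), (3) and (4) together, with no analysis of
exceptional divisors. Third, one estimate (Proposition \ref{num}) serves both for
canonical pencils, over any base, and for fibrations in curves. We do not need
the results of \cite{CZ08} on pencils or the bound $K_X^3\geq2$, both of which
are imported in \cite{CZ16}.

(3) Several ingredients are borrowed, and are proved here again. Lemma
\ref{lift} is the method of \cite[Theorem 3.6]{CZ08}. Lemma \ref{pencil}, its use
to obtain the bound $4/3$, Lemma \ref{sep} and Part three follow \cite{CZ16}.
Step 1 of Proposition \ref{cone} adapts the Zariski decomposition argument given
for $\varphi_5$ in \cite[\S4.1]{Ch14}. The involution is a classical tool for
genus-2 fibrations, going back to Horikawa and Xiao, and producing multiplier
ideals from singular divisors is standard \cite{Laz}.
\end{rem}

Our symbols are as follows.
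\begin{itemize}
\item[$\diamond$] $\sim$ and $\equiv$ are linear and numerical equivalence.
\item[$\diamond$] $D\leq D'$ is meant coefficientwise, while $D\leqQ D'$ says that
$D'-D$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor.
\item[$\diamond$] For linear systems, $\Lambda\lsgeq\Lambda'$ says that
$\Lambda\supseteq\Lambda'+R$ for some divisor $R\geq0$.
\end{itemize}

\section{\bf Preliminaries}

\subsection{Set up}
Let $X$ be as in Theorem \ref{main}. Choose a resolution $\pi:Y\to X$ with
$|K_Y|=|M|+Z$, where $|M|$ is base point free and the fixed part $Z$ has simple
normal crossing support. We pass to a higher such model whenever we want a
rational map to be a morphism. Let $\psi:Y\to\Sigma\subseteq\bP^3$ be the
surjection given by $|M|$, and put $d=\dim\Sigma$. Taking $K_Y=M+Z$, we have
$$H:=\pi^*K_X=M+E,\qquad 0\leq E\leq Z,$$
and $H$ is nef and big.

For a smooth curve $C$ through a general point of $Y$, put $\xi=H\cdot C>0$, and
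let $\mu_m$ be the degree of the moving part of $|mK_Y||_C$. Every member of
$|mK_Y|$ contains $m(K_Y-H)=m(Z-E)$, so
\begin{equation}\label{mu}
\mu_m\leq\down{m\xi}.
\end{equation}
The numbers $a_i=H^i\cdot M^{3-i}$ are non-decreasing, and
$a_i^2\geq a_{i-1}a_{i+1}$ by the Hodge index theorem \cite[\S1.6]{Laz}. Hence
\begin{equation}\label{hodge}
a_{i-1}=a_i>0\quad\Longrightarrow\quad K_X^3=a_i.
\end{equation}

For a smooth surface $F$ of general type, $\sigma:F\to F_0$ is the map to the
minimal model, and $K_0=\sigma^*K_{F_0}$.

\subsection{Required results}\label{req}
\begin{itemize}
\item[(V)] {\it Vanishing} \cite[\S\S9.1, 9.4]{Laz}. Let $V$ be smooth and
projective, and let $A$ be a nef and big $\bQ$-divisor. Then
$H^1(K_V+\up A)=0$ if the fractional part of $A$ has simple normal crossing
support, or if $\dim V=2$ \cite{Sak}. If $\Delta\geq0$ and $D\equiv A+\Delta$ is
integral, then $H^1(\OO_V(K_V+D)\otimes\mathcal J(\Delta))=0$.

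\item[(E)] {\it Extension} \cite[Theorem A]{Ka}. Let $F\subset V$ be a smooth
prime divisor such that $K_V+F$ is $\bQ$-linearly equivalent to an ample
$\bQ$-divisor plus an effective one not containing $F$. Then
$H^0(m(K_V+F))\to H^0(mK_F)$ is onto for $m\geq2$.

\item[(Z)] {\it Zariski decomposition.} On a smooth surface, if $A$ is nef and
$A'\geq0$, then the negative part of $A+A'$ is at most $A'$. In particular, if
$A$ is nef and $A\leqQ K_F$, then $A\leqQ K_0$.

\item[(S)] {\it Surfaces} \cite{Bom}, \cite[Chapter VII]{BHPV}. Let $F$ be of
general type with $p_g>0$. Then $|nK_0|$ is free for $n\geq4$. The system $|3K_F|$
gives a birational map unless $F$ is a $(1,2)$ or a $(2,3)$ surface. In those two
cases the general member of $|K_{F_0}|$ is smooth and irreducible, of genus $2$
and $3$ respectively. If $F$ is not a $(1,2)$ surface, then $K_0\cdot C\geq2$ for
every moving curve $C$ \cite[Lemma 2.4]{CC}.
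\end{itemize}

\subsection{Technical inequalities}

\begin{lem}\label{pencil}
Let $F$ be a general fiber of a fibration of $Y$ over a curve. Suppose that some
member of $|M|$ contains $F$ with multiplicity exactly $a\geq2$. Then
$$|n(a+1)K_Y||_F\lsgeq|naK_F|\quad(n\geq1),\qquad
\tfrac a{a+1}K_0\leqQ H|_F\leqQ K_0.$$
\end{lem}
\begin{proof}
Write $K_Y\sim aF+R$ with $R\geq0$ not containing $F$. Then
$n(a+1)K_Y\sim na(K_Y+F)+nR$. Since $K_Y$ is big and $F$ is nef and general, (E)
applies and gives the first relation. For $n=2$ the restricted system therefore
contains the free system $|2aK_0|$ plus a fixed divisor, and that divisor contains
$2(a+1)(Z-E)|_F$. This gives the lower bound. The upper bound follows from (Z), as
$H|_F\leqQ K_F$.
\end{proof}

Let $S$ be a connected component of a general member of $|M|$. Write
$M\equiv pS$, so that $p=1$ if $d\geq2$, and put $L=H|_S$. Let $C$ be a general
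member of a family of smooth irreducible curves covering $S$. Its genus $g$ is at
least $2$.

\begin{lem}\label{lift}
Let $m$ be an integer and $N\geq0$ a $\bQ$-divisor on $S$ not containing $C$.
If $P=(m-1-\frac1p)L-C-N$ is nef and big, then $|mK_Y||_C\lsgeq|K_C+D_m|$ for a
divisor $D_m$ with $\deg D_m\geq P\cdot C$.
\end{lem}
\begin{proof}
Both $A=(m-1)H-S-\frac1pE\equiv(m-1-\frac1p)H$ and $P'=A|_S-C-N\equiv P$ are nef
and big. By (V) the restriction maps
\begin{align*}
H^0(K_Y+\up A+S)&\to H^0(K_S+\up A|_S),\\
H^0(K_S+\up{P'}+C)&\to H^0(K_C+\up{P'}|_C)
\end{align*}
are onto. The divisors $(m-1)K_Y-\up A-S$ and $\up A|_S-\up{P'}-C$ are effective
and do not contain $C$. Take $D_m=\up{P'}|_C$.
\end{proof}

Recall that $|K_C+D|$ is free if $\deg D\geq2$, and very ample if $\deg D\geq3$.

\begin{prop}\label{num}
Suppose $L\equiv\beta C+\Theta$, where $\beta>0$ is rational and $\Theta\geq0$
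does not contain $C$. Put $\lambda=\frac1p+\frac1\beta$, and assume that
$\varphi_4|_C$ is not birational. Then $(3-\lambda)\xi\leq2$. If moreover
$\lambda\leq\frac53$, then $g=2$ and $\xi\geq1$.
\end{prop}
\begin{proof}
Lemma \ref{lift} with $N=\Theta/\beta$ gives $\deg D_m\geq(m-1-\lambda)\xi$ for
$m>1+\lambda$. The assumption forces $\deg D_4\leq2$, whence the first claim.

Let $\lambda\leq\frac53$, so that $\xi\leq\frac32$. For all large $m$,
\eqref{mu} gives $2g-2+(m-\frac83)\xi\leq\down{m\xi}$, that is,
$$2g-2+(m\xi-\down{m\xi})\leq\tfrac83\xi.$$
So $g-1\leq\frac43\xi$. Equality would make $\xi$ an integer, hence $\xi=1$ and
$g=\frac73$, which is absurd. Thus
$$1\leq g-1<\tfrac43\xi\leq\deg D_4\leq2.$$
It follows that $g=2$ and $\deg D_4=2$, and then $4\xi\geq\mu_4\geq4$.
\end{proof}

\subsection{Two criteria}
Since $|4K_Y|\lsgeq|M|$, the map $\psi$ factors through $\varphi_4$.

\begin{lem}\label{sep}
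If $d\leq2$ and $\varphi_4$ is birational on each component of a general fiber of
$\psi$, then $\varphi_4$ is birational.
\end{lem}
\begin{proof}
The intersection $W$ of $d$ general members of $|M|$ is a disjoint union of
general fibers. Applying (V) $d$ times, we find that
$$H^0(K_Y+\up H+dM)\to H^0(K_W+\up H|_W)$$
is onto. The divisor on the right is effective on each component of $W$, and
$|4K_Y|\lsgeq|K_Y+\up H+dM|$. So $\varphi_4$ separates general points of different
components.
\end{proof}

\begin{lem}\label{inv}
Let $C$ be the general fiber of a genus-$2$ fibration of $Y$, with $M\cdot C=0$.
Suppose that $\mu_4\leq4$, or that $\mu_4\leq5$ and $Z|_C$ is reduced. Then
$\varphi_4$ is not birational.
\end{lem}
\begin{proof}
The fiberwise hyperelliptic involution $\tau$ is a birational automorphism of $Y$,
so it preserves $|4K_Y|$. Hence the fixed divisor $B$ of
$|4K_Y||_C\subseteq|4K_C|$ is $\tau$-invariant. The canonical divisor $Z|_C$ has
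the form $q+\tau q$, and
$$B\leq4(q+\tau q),\qquad \deg B=8-\mu_4.$$
Either hypothesis therefore gives $B\geq2(q+\tau q)$. So $\varphi_4|_C$ is defined
by a subsystem of $|2K_C|$, and it factors through $C/\tau$.
\end{proof}

\section{\bf Proof of the main theorem}

\subsection{Part one. $d=1$}
Assume that $\varphi_4$ is not birational. We show that (II) holds.

Let $Y\to\Gamma$ be the Stein factorization of $\psi$, with general fiber $F=S$.
The system $|M|$ comes from a three-dimensional linear system on $\Gamma$, of
degree $p\geq3$. Its vanishing orders at a general point are $0,1,2,3$. So Lemma
\ref{pencil} applies with $a=3$, whatever the genus of $\Gamma$:
\begin{equation}\label{d1}
|4K_Y||_F\lsgeq|3K_F|,\qquad \tfrac34K_0\leqQ H|_F\leqQ K_0.
\end{equation}
Also $p_g(F)>0$, because $K_F\sim Z|_F$. These facts hold whenever $d=1$.

By Lemma \ref{sep}, $\varphi_4|_F$ is not birational. By (S), $F$ is a $(1,2)$ or
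a $(2,3)$ surface. Let $C$ be the strict transform of a general member of
$|K_{F_0}|$. The canonical map of $F$ factors through $\varphi_4|_F$, so
$\varphi_4|_C$ is not birational. Proposition \ref{num} applies with
$\beta=\frac34$ and $\lambda\leq\frac53$. It gives $g=2$, so $F$ is a $(1,2)$
surface, and $1\leq\xi\leq K_0\cdot C=1$. As $F$ varies, the curves $C$ form the
required family.

\subsection{Part two. $d=2$}
Assume that $\varphi_4$ is not birational. We show that (II) or (III) holds.

Let $C$ be one of the $e$ components of a general fiber of $\psi$. Then
$L\equiv\beta C+E|_S$ with $\beta=e\deg\Sigma\geq2$. Lemma \ref{sep} and
Proposition \ref{num} give
\begin{equation}\label{range}
g=2,\qquad 1\leq\xi\leq\frac2{2-1/\beta}\leq\frac43.
\end{equation}
If $\xi=1$ we are in case (II). Suppose that $\xi>1$.

\begin{lem}\label{node}
Under these assumptions, the Gauss map of $\Sigma$ is not generically finite.
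\end{lem}
\begin{proof}
Suppose it is. Then the second fundamental form is non-degenerate at the general
point $o=\psi(C)$, so the tangent plane section $T$ at $o$ has an ordinary node
there. Let $T'$ be a general plane section through $o$. For a small rational
$\varepsilon>0$, put
$$\Delta=\psi^*\big((1-\varepsilon)T+2\varepsilon T'\big)
+\big(\up{2E}-(2-\varepsilon)E\big)\geq0.$$
Then $3M+\up{2E}\equiv(2-\varepsilon)H+\Delta$.

Over a neighborhood of $o$, the map $\psi$ is smooth and $\operatorname{Supp}Z$ is
\'etale. So near $C$ the blow-up of $C$ is a log resolution of $\Delta$. There all
coefficients of $\Delta$ are less than $1$, and $\operatorname{mult}_C\Delta=2$.
Thus $\mathcal J(\Delta)$ is the ideal of $C$ near $C$, and $\OO_C$ is a direct
summand of $\OO_Y/\mathcal J(\Delta)$. By (V),
$$H^0(K_Y+3M+\up{2E})\to H^0(K_C+\up{2E}|_C)$$
is onto. Now $3M+\up{2E}\leq3K_Y$ and $\up{2E}\cdot C\geq2\xi>2$. So $\varphi_4$
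is birational on $C$, and by Lemma \ref{sep} on $Y$, a contradiction.
\end{proof}

As $\Sigma$ is not a plane, its Gauss image is a curve. Compose $\psi$ with the
Gauss map, and let $F$ be a general fiber of the Stein factorization. A single
plane is tangent to $\Sigma$ along the whole curve $\psi(F)$, so its pull-back
contains $F$ with multiplicity $a\geq2$. The curves $C$ fiber $F$, and Lemma
\ref{pencil} gives
\begin{equation}\label{two}
1<\xi\leq K_0\cdot C\leq K_F\cdot C=2.
\end{equation}
Hence $K_0\cdot C=2$, and the same lemma gives $\xi\geq\frac43$. By \eqref{range},
$\xi=\frac43$ and $\beta=2$. So $e=1$, and $\Sigma$ is a quadric with degenerate
Gauss map, that is, a cone.

The next proposition completes Part two and also proves that (III) is sufficient.

\begin{prop}\label{cone}
Suppose only that $\Sigma$ is a quadric cone, and that the general fiber $C$ of
$\psi$ is irreducible of genus $2$ with $\xi=\frac43$. Then $\varphi_4$ is
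non-birational if and only if $K_X^3=\frac83$. In that case {\rm(4a)} holds.
\end{prop}
\begin{proof}
{\bf Step 1. Necessity.} Assume that $\varphi_4$ is not birational. On $S$ we
have $L\equiv2C+E|_S$. Let $P+N$ be the Zariski decomposition of
$2L-C\equiv\frac32L+\frac12E|_S$. By (Z), $G=\frac12E|_S-N$ is effective, and
$$P\equiv\tfrac32L+G,\qquad N\equiv\tfrac12L-C-G.$$
Lemmas \ref{lift} and \ref{sep} give $2\geq P\cdot C=2+G\cdot C$. So $G$ lies in
fibers, and $G^2\leq0$. Every term on the right of
$$0=P\cdot N=\tfrac32L\cdot N+\tfrac12L\cdot G+(-G^2)$$
is thus non-negative. Hence $L\cdot E|_S=0$, which means $a_2=a_1=\frac83$. By
\eqref{hodge}, $K_X^3=\frac83$.
\smallskip

{\bf Step 2. The surface $F$.} From now on assume $K_X^3=\frac83$. Let $F$ be a
general fiber of the map $Y\to\bP^1$ given by the rulings. Lemma \ref{pencil}
applies with $a=2$, and $K_0\cdot C=K_F\cdot C=2$ as in \eqref{two}. Write
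$H_F=H|_F$ and $E_F=E|_F$. Then $M|_F\sim C$ and $H_F\equiv C+E_F$. From
$$\tfrac83=H^3\geq2H_F^2=\tfrac83+2H_F\cdot E_F$$
we get $H_F^2=\frac43$, and then
$$2+K_0\cdot E_F=K_0\cdot H_F\leq\tfrac32H_F^2=2.$$
So {\it every component of $E_F$ is orthogonal to both $H_F$ and $K_0$}.

The system $|K_F-C|$ contains $Z|_F$. If its general member had a moving component
$C'$, then $C+C'\leqQ K_0$ by (Z). Either $C'$ is a fiber or $C\cdot C'\geq1$, and
in both cases $H_F\cdot C'\geq1$. This would give
$2=K_0\cdot H_F\geq\frac43+1$. So (4a) holds.
\smallskip

{\bf Step 3. The divisor $3E_F$ is integral.} The fixed part of $|mK_Y||_F$ lies
between $m(Z-E)|_F$ and $mZ|_F$. So the moving part, which is nef, is linearly
equivalent to $M_m=mC+\Pi_m$, with $\Pi_m$ integral and $0\leq\Pi_m\leq mE_F$.

Let $m\in\{6,9\}$, and put $B=mE_F-\Pi_m\equiv mH_F-M_m$. Lemma \ref{pencil} and
the freeness of $|4K_0|$ and $|6K_0|$ give
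$M_m\cdot C\geq\frac23mK_0\cdot C=m\xi$. Hence $B\cdot C=0$. As $B\cdot H_F=0$, we
get $B\cdot E_F=0$, and so $M_m\cdot E_F=0$. Since $M_m$ is nef, $M_m\cdot B=0$,
and therefore $B^2=0$. The Hodge index theorem now gives $B=0$. Thus $6E_F$ and
$9E_F$ are integral, and so is $3E_F$.
\smallskip

{\bf Step 4. Sufficiency.} By Lemma \ref{inv} it is enough to prove
$M_4\cdot C\leq4$. Write $\Pi_4-3E_F=G^+-G^-$, with $G^\pm$ integral, effective
and without common components. Then
$$G^+\leq E_F,\qquad M_4\equiv3H_F+C+G^+-G^-.$$
Suppose $M_4\cdot C>4$. Then $0<G^+\cdot C\leq\frac43$, so $G^+\cdot C=1$, and
$$0\leq M_4\cdot G^+\leq1+(G^+)^2.$$
The curves contracted by $\sigma$ miss $C$, because $(K_F-K_0)\cdot C=0$. So
$\sigma_*G^+$ is a non-zero effective divisor orthogonal to $K_{F_0}$, and its
square is negative and even. Hence $(G^+)^2\leq(\sigma_*G^+)^2\leq-2$, a
contradiction.
\end{proof}

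\subsection{Part three. $d=3$}
We show that $\varphi_4$ is non-birational exactly in case (I). Let $C$ be the
preimage of a general line. Then $\xi=a_1\geq a_0=\deg\psi\geq2$, since $X$ is not
rational.

If $\varphi_4$ is not birational, neither is $\varphi_4|_C$, because $C$ is a
union of fibers of $\psi$. Proposition \ref{num} with $p=\beta=1$ gives
$\xi\leq2$. So $a_0=a_1=2$, and $K_X^3=2$ by \eqref{hodge}.

Conversely, in case (I) all the $a_i$ equal $2$. Then $E\cdot C=0$ and $M|_C$ is a
$g^1_2$, so $\varphi_4|_C$ is defined by a subsystem of $|4g^1_2|$. Moreover
$2g-2=(K_Y+2M)\cdot C\geq6$. As $g\geq4$, the system $|4g^1_2|$ is composed with
the $g^1_2$. Hence $\varphi_4$ is not birational.
\medskip

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
The three parts give necessity, and the sufficiency of (I) and (III). Uniqueness
and the sufficiency of (II) remain.

Let $C\subset Y$ be the strict transform of a general member of a genus-$2$ family
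of canonical degree less than $2$. Then $M\cdot C\leq1$. As $C$ is irrational,
$M\cdot C=0$, and so $d\leq2$.

If $d=2$, then $C$ is a component of a general fiber of $\psi$. If $d=1$, only
(II) is in question, and $C$ moves in a general $F$. By \eqref{d1},
$K_0\cdot C\leq\frac43$. By (S), $F$ is a $(1,2)$ surface. Its canonical pencil
has degree at most $1$ on the irrational curve $C$, and so contracts it. Thus $C$
is a general fiber of the relative canonical map of $Y\to\Gamma$.

In both cases the family is determined by $X$, and it consists of the fibers of a
fibration on a suitable model $Y$. In case (II), \eqref{mu} gives $\mu_4\leq4$, so
$\varphi_4$ is not birational by Lemma \ref{inv}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
Theorem \ref{main} and Proposition \ref{cone} give the sufficiency of (1) and (2),
and the necessity part with (4b) omitted. Uniqueness was shown just above.

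In case (3), \eqref{mu} gives $\mu_4\leq\down{24/5}=4$. In case (4) it gives
$\mu_4\leq\down{16/3}=5$. There the member of $|K_F-C|$ has the same horizontal
part as $Z|_F$, so $Z|_C$ is reduced by (4b). In both cases Lemma \ref{inv} shows
that $\varphi_4$ is not birational. Finally, by Part two this forces
$\xi\in\{1,\frac43\}$, so (3) cannot occur.
\end{proof}

Example \ref{ex} suggests a last question.

\begin{op}
Is the canonical model of every 3-fold of type {\rm(III)} a hypersurface of degree
$18$ in $\bP(1,1,2,3,9)$?
\end{op}

\end{document}
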